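\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Isom}{\operatorname{Isom}}

\title[Entropy and Schottky subsemigroups]{A short proof of Mercat's theorem on the entropy of semigroups of isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mercat proved that the entropy of a semigroup of isometries of a proper
Gromov-hyperbolic space with compact boundary is the supremum of the critical
exponents of its Schottky subsemigroups, provided that there are at least two
limit points. We give a short proof, which rests on one recursive inequality for
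the growth of the orbit. It needs no separate treatment of semigroups fixing a
point at infinity, and it does not use the compactness of the boundary. It also
shows that the entropy is a true limit, and it bounds the growth of the orbit by
a pure exponential when the entropy is positive and finite.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a discrete subgroup of $SL(2,\R)$, acting on the hyperbolic
plane. An orbit of $\Gamma$ grows at some exponential rate $\delta_\Gamma$, the
\textbf{critical exponent}, and accumulates on a subset $\Lambda_\Gamma$ of the
circle at infinity, the \textbf{limit set}. The two are related by a classical
theorem.

\begin{thm}[Patterson \cite{Pat}, Sullivan \cite{Sul}]
If $\Gamma$ is finitely generated and non-elementary, then
$\dim_H\Lambda_\Gamma=\delta_\Gamma$.
\end{thm}

Bishop and Jones \cite{BJ} showed that finite generation is unnecessary if one
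keeps only the radial limit points. Their method is to find a tree in the orbit
which grows almost as fast as the orbit itself. It was carried over to
Gromov-hyperbolic spaces by Paulin \cite{Pau}, and to non-elementary semigroups
by Das, Simmons and Urba\'nski \cite{DSU}. The most regular trees that one can
hope for are the orbits of Schottky semigroups, whose generators play ping-pong.

\subsection{Presentation of the results}

The orbit of a semigroup $\Gamma$ need not be discrete, so one counts only
separated subsets of it. The resulting growth rate is the \textbf{entropy}
$h_\Gamma$ (see Section~\ref{s:setting} for the definitions). Our purpose is to
give a short proof of the following statement.

\begin{thm}\label{main}
Let $X$ be a proper Gromov-hyperbolic space, and let $\Gamma$ be a semigroup of
isometries of $X$ with at least two limit points. Then $\Gamma$ has Schottky
subsemigroups, and
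\[
 \sup_{\substack{\Gamma'<\Gamma\\ \Gamma'\text{ Schottky}}}\delta_{\Gamma'}=h_\Gamma .
\]
\end{thm}

This is the main theorem of Mercat \cite{Mer}, who assumes in addition that
$\partial X$ is compact. The space need not be geodesic. The semigroup need not
be discrete or finitely generated, it may fix a point at infinity, and its
entropy may be zero or infinite.

\begin{rem}
Properness does not imply that the boundary is compact, even for a homogeneous
space. An example is the free group on $x_1,x_2,\dots$ with the word metric in
which $x_i$ has length $i$.
\end{rem}

Mercat's proof first constructs a contracting isometry in $\Gamma$. It then
locates the entropy, by compactness, on an invariant subset of
$\partial X\times\partial X$, and distinguishes cases according to the shape of
this subset. When $\Gamma$ fixes a boundary point, a further argument cuts each
ball into translates of a fundamental domain of the contracting isometry.

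For discrete \emph{groups}, related theorems were proved by Paulin, Pollicott
and Schapira \cite[\S4.4]{PPS}, Yang \cite[Theorem~A]{Yang} and Skenderi
\cite{Ske}. The usual tool there is a finite set of correcting elements, as in
Abels--Margulis--Soifer \cite{AMS} and Arzhantseva--Lysenok \cite{AL}. In the
form of Yang's extension lemma, it says that any two elements $g,g'$ can be
joined by an element $a$ of a fixed finite set so that the displacement of
$gag'$ is, up to a constant, the sum of those of $g$ and $g'$. This is false in
the setting of Theorem~\ref{main}. In the affine group of $\R$, acting on the
upper half-plane, take $g=g'\colon x\mapsto x+t$. For each fixed $a$, both $g$
and $gag$ have displacement $2\log t+O(1)$ as $t\to\infty$.

The idea of our proof is to let the correction fail and to count the failures.
Fix two long elements $a_1,a_2\in\Gamma$ which move the base point $o$ in
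different directions. For each $g\in\Gamma$, one of them, say $a$, has bounded
cancellation in the product $ga$. To play ping-pong with the elements $ag$, it
is enough to know that $g$ does not cancel much more than half of $a$ in the
product $ag$. But if it does, then $ago$ is markedly closer to $o$ than $go$ is.
So the failures inject into the orbit points of a smaller ball. This leads to
the inequality
\[
 N(n)\le 2N(n-k)+2e^{\sigma(n+L)},
\]
where $N(n)$ counts separated orbit points in the ball of radius $n$, the number
$\sigma$ bounds the Schottky exponents, and $k$ is as large as we wish. The
inequality $h_\Gamma\le\sigma$ follows at once.

The ping-pong argument of Section~\ref{s:schottky} is classical, and is close to
that of \cite[\S5]{Mer}. Moving orbit points by left multiplication, which
preserves separation, is also a step of the fixed point case in
\cite[\S4.6]{Mer}. Our contribution is the count in Proposition~\ref{count},
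which takes the place of the whole of \cite[\S4]{Mer}. No result from the
literature is used in the proofs.

The same argument describes the growth of the orbit.

\begin{cor}\label{growth}
Under the hypotheses of Theorem~\ref{main}, let $Q$ be a separated and covering
subset of $\Gamma o$. Then
\[
 h_\Gamma=\lim_{n\to\infty}\frac1n\log\#\bigl(Q\cap B(o,n)\bigr).
\]
If $0<h_\Gamma<\infty$, there is a constant $K$ such that
$\#(Q\cap B(o,n))\le Ke^{h_\Gamma n}$ for all $n\ge0$.
\end{cor}

The first assertion is found in \cite[\S8]{Mer}; for discrete groups see also
\cite{Rob,Yang,Cav}. The second extends to semigroups a bound known for discrete
groups from Coornaert \cite{Coo} and Yang \cite[Theorem~B]{Yang}.

\subsection{Organisation of the article}

Section~\ref{s:setting} fixes the notation. Section~\ref{s:schottky} contains
the easy inequality of Theorem~\ref{main} and a ping-pong criterion. In
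Section~\ref{s:large} we carry out the count and prove the theorem.
Corollary~\ref{growth} is deduced in Section~\ref{s:growth}.

\section{The setting}\label{s:setting}

The definitions are those of \cite{Mer}. Let $X$ be a metric space with a base
point $o$. We write $B(x,R)$ for closed balls, $|x|=d(o,x)$ for $x\in X$, and
$|g|=d(o,go)=|g^{-1}|$ for $g\in\Isom(X)$.

\subsection{Hyperbolic spaces}

The \textbf{Gromov product} is $(x|y)=\frac12\bigl(|x|+|y|-d(x,y)\bigr)$. It is
continuous and satisfies $0\le(x|y)\le|x|$. Expanding the definition gives, for
every isometry $g$ and every point $x$,
\begin{equation}\label{id}
 (gx|go)=|g|-(x|g^{-1}o),\qquad |gx|=|g|+|x|-2(x|g^{-1}o).
\end{equation}

From now on $X$ is \textbf{proper} (closed balls are compact) and
\textbf{$\delta$-hyperbolic} for some $\delta\ge0$, meaning that
$(x|z)\ge\min\{(x|y),(y|z)\}-\delta$ for all $x,y,z$. Thus, for $C>\delta$ and
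$t\in\R$,
\begin{equation}\label{hyp}
 (x|y)\ge t\ \text{ and }\ (y|z)\ge t\quad\Longrightarrow\quad (x|z)>t-C .
\end{equation}

\begin{define}
Two subsets of $X$ are \textbf{Gromov-disjoint} if their closures in $X$ are
disjoint and $(x|y)$ is bounded for $x$ in the first and $y$ in the second.
\end{define}

\begin{lemma}\label{disjoint}
Let $q\in X$, $t\in\R$ and $C>\delta$. The sets $\{x:(x|q)\ge t\}$ and
$\{y:(y|q)\le t-C\}$ are Gromov-disjoint.
\end{lemma}

\begin{proof}
They are closed and disjoint, and \eqref{hyp} forces $(x|y)<t$.
\end{proof}

\subsection{Limit set and entropy}

A sequence $(x_i)$ converges at infinity if $(x_i|x_j)\to\infty$ as
$i,j\to\infty$. Two such sequences $(x_i)$, $(y_j)$ have the same limit if
$(x_i|y_j)\to\infty$. The \textbf{limit set} of a semigroup
$\Gamma\subseteq\Isom(X)$ is the set of limits of such sequences in $\Gamma o$.

A set is \textbf{$r$-separated} if its distinct points are at distance $>r$, and
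\textbf{separated} if this holds for some $r>0$. A subset of $Y$ is
\textbf{covering} if $Y$ lies within bounded distance of it. If an $r$-separated
subset of $Y$ is maximal for inclusion, the balls of radius $r$ about its points
cover $Y$.

\begin{define}
The \textbf{critical exponent} of $P\subseteq X$ is
\[
 \delta_P=\limsup_{n\to\infty}\frac1n\log\#\bigl(P\cap B(o,n)\bigr).
\]
For a semigroup $\Gamma$ we put $\delta_\Gamma=\delta_{\Gamma o}$. Its
\textbf{entropy} $h_\Gamma$ is the supremum of $\delta_P$ over the separated
subsets $P$ of $\Gamma o$.
\end{define}

Properness is used only through the next lemma.

\begin{lemma}\label{packing}
For $\epsilon,R>0$ there is a constant $K$ such that every $\epsilon$-separated
set covered by $m$ balls of the form $B(go,R)$, $g\in\Isom(X)$, has at most $Km$
points.
\end{lemma}

\begin{proof}
Each of these balls is isometric to the compact ball $B(o,R)$, which is covered
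by a finite number $K$ of sets of diameter at most $\epsilon$.
\end{proof}

Given $\Gamma$ and real numbers $r>0$, $n\ge0$, let $N_r(n)$ be the largest
cardinality of an $r$-separated subset of $\Gamma o\cap B(o,n)$. By
Lemma~\ref{packing} it is finite, and for each separated $P\subseteq\Gamma o$
there is a constant $K$, independent of $n$, such that
\begin{equation}\label{compare}
 \#\bigl(P\cap B(o,n)\bigr)\le K N_r(n).
\end{equation}

\section{Schottky semigroups}\label{s:schottky}

\begin{define}
A finite non-empty set $F\subseteq\Isom(X)$ is a \textbf{Schottky family} if
there is a set $X_+\subseteq X$ such that the sets $fX_+$ ($f\in F$) and
$X\setminus X_+$ are pairwise Gromov-disjoint, and
$X_+\setminus\bigcup_{f\in F}fX_+$ has non-empty interior. A \textbf{Schottky
semigroup} is a semigroup generated by a Schottky family.
\end{define}

We begin with the standard estimates for their growth.

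\begin{lemma}\label{easy}
Let $\Gamma'$ be generated by a Schottky family $F$, and let $R>0$ satisfy
$Fo\subseteq B(o,R)$. There is a separated set $P\subseteq\Gamma'o$ such that
\[
 \frac{\log\#F}{R}\le\liminf_{n\to\infty}\frac1n\log\#\bigl(P\cap B(o,n)\bigr)
 \le\delta_P=\delta_{\Gamma'} .
\]
In particular $\delta_{\Gamma'}\le h_\Gamma$ for every semigroup
$\Gamma\supseteq\Gamma'$.
\end{lemma}

\begin{proof}
Choose a ball $B(z,\epsilon)\subseteq X_+\setminus\bigcup fX_+$. The sets $fX_+$
are disjoint subsets of $X_+$, so distinct words in $F$ send this ball to
disjoint balls (cancel their common prefix). Hence $\Gamma'$ is free on $F$, and
the points $gz$, $g\in\Gamma'$, are pairwise at distance $>\epsilon$.

Let $P$ be a maximal $1$-separated subset of $\Gamma'o$. If $g\in\Gamma'$ and
$|g|\le n$, then $gz$ is within $1+|z|$ of a point of $P\cap B(o,n+1)$. By
Lemma~\ref{packing},
\[
 \#\{g\in\Gamma':|g|\le n\}\le K\,\#\bigl(P\cap B(o,n+1)\bigr).
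\]
This gives $\delta_{\Gamma'}=\delta_P$. For $n\ge R$, the set on the left
contains the $(\#F)^{\lfloor n/R\rfloor}$ words of length $\lfloor n/R\rfloor$,
which gives the lower bound.
\end{proof}

Here is the ping-pong criterion. Condition (i) says that there is little
cancellation in $ga$. Condition (ii) says only that a definite part of each
factor survives in $ag$.

\begin{prop}[Ping-pong criterion]\label{criterion}
Let $C>\delta$, let $a\in\Isom(X)$, and let $S\subseteq\Isom(X)$ be finite and
non-empty. Suppose that
\begin{enumerate}
 \item[(i)] $(g^{-1}o|ao)\le C$ for all $g\in S$;
 \item[(ii)] $(a^{-1}o|go)\le\min\{|a|,|g|\}-10C$ for all $g\in S$;
 \item[(iii)] $d(go,g'o)\ge\bigl||ag|-|ag'|\bigr|+10C$ for all distinct
 $g,g'\in S$.
\end{enumerate}
Then $aS$ is a Schottky family.
\end{prop}

\begin{proof}
We show that the open set $X_+=\{x:(x|ao)>3C\}$ works. Let $f=ag$ with $g\in S$.
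By \eqref{id} and (ii),
\[
 (fo|ao)=|a|-(a^{-1}o|go)\ge10C,\qquad
 (f^{-1}o|g^{-1}o)=|g|-(a^{-1}o|go)\ge10C .
\]
The first inequality shows that $fo\in X_+$ and $|f|\ge10C$. The second, with
(i) and \eqref{hyp}, forces $(f^{-1}o|ao)<2C$. By \eqref{hyp} again, every
$x\in X_+$ satisfies $(x|f^{-1}o)<3C$. So \eqref{id} gives
\begin{equation}\label{shadow}
 (fx|fo)>|f|-3C\quad\text{and}\quad|fx|>|x|+4C\qquad\text{for all }x\in X_+ .
\end{equation}
The three requirements follow from \eqref{shadow}.

First, for $x\in X_+$ we have $(fx|fo)\ge7C$ and $(fo|ao)\ge7C$, so
$(fx|ao)>6C$. By Lemma~\ref{disjoint} with $q=ao$ and $t=4C$, the sets $fX_+$
and $X\setminus X_+$ are Gromov-disjoint.

Next, let $f,f'\in aS$ be distinct, with $|f|\le|f'|$. Since $a$ is an isometry,
(iii) reads $(fo|f'o)\le|f|-5C$. Every $y\in f'X_+$ has $(y|f'o)>|f|-3C$, so
\eqref{hyp} forces $(y|fo)<|f|-4C$. By Lemma~\ref{disjoint} with $q=fo$ and
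$t=|f|-3C$, the sets $fX_+$ and $f'X_+$ are Gromov-disjoint.

Finally, put $m=\inf_{x\in X_+}|x|$. The set $\{x\in X_+:|x|<m+4C\}$ is open and
non-empty, and meets none of the sets $fX_+$.
\end{proof}

\section{Construction of a large Schottky family}\label{s:large}

In this section $\Gamma$ is a semigroup with at least two limit points. This
hypothesis enters only through the following lemma.

\begin{lemma}\label{two}
There is a constant $C>\delta$ such that, for every $k>0$, one can find
$a_1,a_2\in\Gamma$ with $|a_1|,|a_2|\ge k+20C$ and
\begin{equation}\label{choice}
 \min\{(x|a_1o),(x|a_2o)\}\le C\qquad\text{for all }x\in X .
\end{equation}
\end{lemma}

\begin{proof}
Two sequences in $\Gamma o$ with different limits provide a constant $M\ge0$ and
pairs $a_1,a_2\in\Gamma$ with $(a_1o|a_2o)\le M$ and with $|a_1|,|a_2|$ both
arbitrarily large. By hyperbolicity, the minimum in \eqref{choice} is at most
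$M+\delta$. Take $C=M+\delta+1$.
\end{proof}

\begin{rem}\label{nonempty}
This already gives a Schottky family in $\Gamma$. If $(a_i^{-1}o|a_io)\le C$ for
some $i$, put $a=g=a_i$. Otherwise put $a=a_1$ and $g=a_2$, and apply
\eqref{choice} to $a_1^{-1}o$ and to $a_2^{-1}o$. In both cases
$(g^{-1}o|ao)\le C$ and $(a^{-1}o|go)\le C$, so Proposition~\ref{criterion}
applies with $S=\{g\}$.
\end{rem}

We come to the main step.

\begin{prop}\label{count}
For every $k>0$ there are $r,L>0$ with the following property. If $n\ge k+2L$
and $N_r(n)>2N_r(n-k)$, then $\Gamma$ contains a Schottky family $F$ such that
\[
 Fo\subseteq B(o,n+L)\qquad\text{and}\qquad\#F\ge\tfrac12N_r(n)-N_r(n-k).
\]
\end{prop}

\begin{proof}
Take $C,a_1,a_2$ from Lemma~\ref{two}, and put $L=\max\{|a_1|,|a_2|\}$ and
$r=k+L+10C$. Choose a set $T$ of $N_r(n)$ elements $g\in\Gamma$ such that the
points $go$ lie in $B(o,n)$ and are pairwise at distance $>r$.

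By \eqref{choice}, there is $a\in\{a_1,a_2\}$ such that $(g^{-1}o|ao)\le C$ for
at least half of the elements $g\in T$. The points $ago$, $g\in T$, belong to
$\Gamma o$ and are still pairwise at distance $>r$. So at most $N_r(n-k)$ of
them lie in $B(o,n-k)$. Therefore
\[
 S=\{g\in T:\ (g^{-1}o|ao)\le C\ \text{ and }\ |ag|>n-k\}
\]
has at least $\frac12N_r(n)-N_r(n-k)>0$ elements.

We check the hypotheses of Proposition~\ref{criterion}. Condition (i) holds by
definition. For $g\in S$ we have $|g|>n-k-|a|\ge|a|$ and
\[
 (a^{-1}o|go)=\tfrac12\bigl(|a|+|g|-|ag|\bigr)<\tfrac12\bigl(|a|+k\bigr)\le|a|-10C,
\]
which gives (ii). Lastly, the numbers $|ag|$, $g\in S$, all lie in the interval
$(n-k,n+L]$, so (iii) follows from the choice of $r$. Take $F=aS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\sigma$ be the supremum of $(\log\#F)/R$ over all Schottky families
$F\subseteq\Gamma$ and all $R>0$ with $Fo\subseteq B(o,R)$. Such families exist
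by Remark~\ref{nonempty}, and Lemma~\ref{easy} gives
\[
 0\le\sigma\le\sup_{\substack{\Gamma'<\Gamma\\ \Gamma'\text{ Schottky}}}\delta_{\Gamma'}
 \le h_\Gamma .
\]
It remains to prove that $h_\Gamma\le\sigma$, and we may assume that
$\sigma<\infty$.

Fix $s>0$ with $s\ge\sigma$. Define $k$ by $e^{sk}=4$, and take $r,L$ from
Proposition~\ref{count}. The families produced there have at most $e^{s(n+L)}$
elements, by the definition of $\sigma$. Hence, for all $n\ge k+2L$,
\[
 N_r(n)\le2N_r(n-k)+2e^{s(n+L)} .
\]
In terms of $u(n)=e^{-sn}N_r(n)$, this says that
$u(n)\le\frac12u(n-k)+2e^{sL}$. Since $u\le N_r(k+2L)$ on $[0,k+2L]$, induction
gives $u(n)\le\max\{N_r(k+2L),4e^{sL}\}$ for all $n\ge0$. By \eqref{compare},
every separated set $P\subseteq\Gamma o$ then satisfies
\begin{equation}\label{bound}
 \sup_{n\ge0}\ e^{-sn}\,\#\bigl(P\cap B(o,n)\bigr)<\infty .
\end{equation}
Thus $h_\Gamma\le s$. Letting $s$ decrease to $\sigma$ completes the proof.
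\end{proof}

\section{Characterisation of the entropy}\label{s:growth}

The proof above shows that $\sigma=h_\Gamma$, and that \eqref{bound} holds for
every real $s>0$ with $s\ge h_\Gamma$. The corollary follows from these two
facts.

\begin{proof}[Proof of Corollary~\ref{growth}]
Since $Q$ is separated, $\delta_Q\le h_\Gamma$. Let $\rho>0$ be such that every
point of $\Gamma o$ is within $\rho$ of a point of $Q$. Given a Schottky family
$F\subseteq\Gamma$ with $Fo\subseteq B(o,R)$, take $P$ from Lemma~\ref{easy}. By
Lemma~\ref{packing},
$\#(P\cap B(o,n))\le K\,\#(Q\cap B(o,n+\rho))$, and so
\[
 \liminf_{n\to\infty}\frac1n\log\#\bigl(Q\cap B(o,n)\bigr)\ge\frac{\log\#F}{R}.
\]
The supremum of the right-hand side is $\sigma=h_\Gamma$, which proves the first
assertion. The second is \eqref{bound} with $P=Q$ and $s=h_\Gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} H. Abels, G. A. Margulis and G. A. Soifer, \emph{Semigroups
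containing proximal linear maps}, Israel J. Math. 91 (1995), 1--30.

\bibitem{AL} G. N. Arzhantseva and I. G. Lysenok, \emph{Growth tightness for
word hyperbolic groups}, Math. Z. 241 (2002), 597--611.

\bibitem{BJ} C. J. Bishop and P. W. Jones, \emph{Hausdorff dimension and
Kleinian groups}, Acta Math. 179 (1997), 1--39.

\bibitem{Cav} N. Cavallucci, \emph{Bishop--Jones' theorem and the ergodic limit
set}, arXiv:2105.11774.

\bibitem{Coo} M. Coornaert, \emph{Mesures de Patterson--Sullivan sur le bord
d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. 159 (1993),
241--270.

\bibitem{DSU} T. Das, D. Simmons and M. Urba\'nski, \emph{Geometry and dynamics
in Gromov hyperbolic metric spaces}, Math. Surveys Monogr. 218, Amer. Math.
Soc., 2017; arXiv:1409.2155.

\bibitem{Mer} P. Mercat, \emph{Entropie des semi-groupes d'isom\'etries d'un
espace Gromov-hyperbolique}, arXiv:1602.07809.

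\bibitem{Pat} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta
Math. 136 (1976), 241--273.

\bibitem{Pau} F. Paulin, \emph{On the critical exponent of a discrete group of
hyperbolic isometries}, Differential Geom. Appl. 7 (1997), 231--236.

\bibitem{PPS} F. Paulin, M. Pollicott and B. Schapira, \emph{Equilibrium states
in negative curvature}, Ast\'erisque 373 (2015); arXiv:1211.6242.

\bibitem{Rob} T. Roblin, \emph{Sur la fonction orbitale des groupes discrets en
courbure n\'egative}, Ann. Inst. Fourier 52 (2002), 145--151.

\bibitem{Ske} A. Skenderi, \emph{Free semigroups of large critical exponent},
arXiv:2502.02003.

\bibitem{Sul} D. Sullivan, \emph{Entropy, Hausdorff measures old and new, and
limit sets of geometrically finite Kleinian groups}, Acta Math. 153 (1984),
259--277.

\bibitem{Yang} W. Yang, \emph{Statistically convex-cocompact actions of groups
with contracting elements}, arXiv:1612.03648.

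\end{thebibliography}

\end{document}
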